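\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The number of morphs at the evolutionary equilibria\\ in heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a phenotypically structured population under mutation, quadratic selection and migration between a continuum of habitats. We count the dominant traits, or morphs, which remain at equilibrium when the effects of the mutations vanish. For a small migration rate $m$, each morph occupies a niche whose width is of order $m$, and the environment contains an explicit number $L$ of niches, proportional to $1/m$. For analytic coefficients and any positive analytic migration kernel, we prove that the number of morphs is of order $L^2$, and at least $(1-o(1))L^2/16$.

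We also show that the splitting into morphs is caused by the edges of the environment, at any distance from them. The count above holds when the density of habitats is positive at both edges. If it vanishes to at least second order at one edge, there are infinitely many isolated morphs. If it does so at both edges, the traits form a continuum. The results apply to every evolutionary equilibrium. The proof rests on a Liouville theorem and on a holomorphic function, built from the fitness, which has opposite signs on the two sides of a strip.
\end{abstract}

\section{Introduction}

How many distinct types can a heterogeneous environment sustain? In selection--mutation models, the phenotypical distribution typically concentrates on a few dominant traits as the mutations vanish \cite{DJMP,PB}. For a population which migrates between finitely many habitats, this limit was studied in \cite{M13}. For two habitats and quadratic selection, Mirrahimi \cite{M17} proved that there are one or two dominant traits and gave explicit conditions which decide between the two cases. See also \cite{MCG,DRG,MG} for the biological background.

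In this work we address the same question when the optimal trait varies continuously from one habitat to another. The number of habitats then puts no bound on the number of types. The classical idea of limiting similarity \cite{ML} suggests about one type per niche. We show that the number of types is instead of the order of the square of the number of niches.

We label a habitat by its optimal trait $x\in I=[0,1]$ and consider, for $x\in I$ and $z\in\R$,
\begin{equation}\label{main}
\begin{cases}
\displaystyle -\e^2\partial_{zz}n_\e=n_\e R(x,z,N_\e(x))
+m\int_I\big(K(x,x')n_\e(x',z)-K(x',x)n_\e(x,z)\big)p(x')\,dx',\\[2mm]
\displaystyle N_\e(x)=\int_\R n_\e(x,z)\,dz,
\end{cases}
\end{equation}
with
\[
R(x,z,N)=r(x)-g(x)(z-x)^2-\kappa(x)N.
\]
Here $n_\e(x,z)$ is the density of trait $z$ in habitat $x$, and $p$ is the density of habitats. The functions $r$, $g$ and $\kappa$ measure growth, selection and competition, and $mK$ is the migration kernel. When $p$ is replaced by two Dirac masses, \eqref{main} is the system of \cite{M17}, up to a change of units.

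Whether a continuous environment produces discrete clusters has been debated among biologists. Doebeli and Dieckmann \cite{DD} observed clusters along a gradient, and Polechov\'a and Barton \cite{PoB} argued that they may come from the boundaries. The role of the boundaries was examined further, by simulations and approximations, in \cite{LDD,KDS,MDD}. On the mathematical side, Gyllenberg and Mesz\'ena \cite{GM} showed that the coexistence of infinitely many types is structurally unstable in a large class of models. L\'eculier and Mirrahimi \cite{LM} studied the small mutation limit in continuous space with nonlocal dispersion, and gave conditions leading to one or several dominant traits. These works do not determine how the number of dominant traits grows as migration becomes weak.

The closest counting results that we know come from information theory. Abbott and Machta \cite{AM} predicted that the optimal input of a Gaussian channel on an interval of length $L$ has about $L^{4/3}$ atoms, whose density increases away from the endpoints. Rigorous results have recently been announced \cite{FBD,HF,ST}. That problem is a convex optimization problem with a fixed kernel. In our problem the kernel depends on the unknown population, no variational principle is available, and the exponent is different.

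\medskip\noindent
{\bf Assumptions:}\\
Throughout the paper we assume that
\begin{equation}\label{as:reg}
\begin{array}{c}
p,r,g,\kappa \text{ are real-analytic near } I,\qquad K \text{ is real-analytic near } I^2,\\[1mm]
r,g,\kappa>0 \text{ on } I,\qquad K>0 \text{ on } I^2,\qquad p>0 \text{ on } (0,1),
\end{array}
\end{equation}
and that each of the edges $x=0$ and $x=1$ is
\begin{equation}\label{as:edge}
\text{either \emph{sharp}: } p(x)>0,\qquad\text{or \emph{soft}: } p(x)=p'(x)=0 .
\end{equation}
No symmetry of $K$ is required.

\medskip\noindent
{\bf The main elements of the method:}\\
In the limit $\e\to0$, the distribution in habitat $x$ contains the factor $1/((z-x)^2+y(x)^2)$, where $y$ is determined by the population size. We regard the poles $x\pm iy(x)$ as two free boundaries in the complex plane of traits. They enclose a thin strip.

We first prove a Liouville theorem, which shows that this strip is locally flat away from the sharp edges. Here we use a conformal map introduced by Biane \cite{Biane} in free probability.

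We then multiply the fitness by a Riccati expression in the Cauchy transform of the trait distribution. The product is holomorphic, because the fitness has a double zero at each morph. It is nonpositive on the real axis and, up to a small error, nonnegative on the free boundary. Such a function behaves like an exponential along the strip. At a distance of $d$ niches from a sharp edge, its size is roughly between $e^{-Cd}$ and $e^{-\pi d}$. We convert these two bounds into upper and lower bounds, both of order $d$, on the number of morphs per niche.

\medskip
Section \ref{sec:ad} gives the definitions and Section \ref{sec:results} states the results. In Section \ref{sec:limit} we pass to the limit $\e\to0$ and derive a priori estimates. Section \ref{sec:flat} contains the Liouville theorem. We count the morphs in Section \ref{sec:count}.

\section{Some notions from adaptive dynamics}\label{sec:ad}

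We adapt the notions used in \cite{M17} to a continuum of habitats. Set
\[
h(x)=\frac{\pi m\,K(x,x)p(x)}{g(x)},\qquad k(x,x')=\frac{K(x,x')}{K(x',x')},\qquad k_0(x)=\int_IK(x',x)p(x')\,dx'.
\]
To a population size $N(x)$ we associate $q=(\kappa N+mk_0-r)/g$. Equivalently,
\[
gN=a+bq,\qquad\text{with}\quad a=\frac{g(r-mk_0)}{\kappa},\quad b=\frac{g^2}{\kappa}.
\]

\noindent{\bf Reproduction ratio:} Suppose that $q\ge0$, and define on $C(I)$ the operator
\[
T_zf(x)=\int_Ik(x,x')f(x')w_z(x')\,dx',\qquad w_z(x)=\frac{h(x)}{\pi\big((z-x)^2+q(x)\big)}.
\]
If $f$ is a flux of immigrants of trait $z$, then $T_zf$ is the flux of immigrants produced by their local descendants. The reproduction ratio $\rho(z)$ is the spectral radius of $T_z$, with $\rho(z)=\infty$ if $w_z$ is not integrable. The trait $z$ can invade if $\rho(z)>1$.

\medskip\noindent{\bf Demographic equilibrium:} This is a measurable family of nonnegative measures $n(x,dz)$, with bounded masses $N(x)$, which solves \eqref{main} without mutations:
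\begin{equation}\label{dem}
g(x)\big((z-x)^2+q(x)\big)n(x,dz)=m\int_IK(x,x')\,n(x',dz)\,p(x')\,dx'\qquad\text{for a.e. }x.
\end{equation}

\noindent{\bf Evolutionary equilibrium:} This is a demographic equilibrium $n^*$ that no trait can invade: $q\ge0$ and $\rho(z)\le1$ for all $z\in\R$. Its trait distribution is $\bar n^*=\int_In^*(x,\cdot)p(x)dx$. The atoms of $\bar n^*$ are the \emph{morphs}, and $\Omega^*$ is the set of morphs.

\medskip\noindent{\bf Niches:} We will see that, away from the sharp edges, a trait $z$ is spread over the habitats approximately as a Cauchy law of half-width $h(z)$. We therefore measure distances in the coordinate $s(x)=\int_{1/2}^x dx'/h(x')$, and call its unit a niche. The number of niches, and the distance to the nearest edge, are
\[
L=\int_0^1\frac{dx}{h}=\frac1{\pi m}\int_0^1\frac{g(x)\,dx}{K(x,x)p(x)},\qquad
d(x)=\min\Big(\int_0^x\frac{dx'}h,\ \int_x^1\frac{dx'}h\Big).
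\]
A soft edge is at infinite distance. If both edges are soft, then $d=\infty$ on $(0,1)$.

\medskip\noindent{\bf Notation:} Unless otherwise indicated, $c$, $C$ and $m_0$ are positive constants which depend only on $p,r,g,\kappa,K$.

\section{The main results}\label{sec:results}

Evolutionary equilibria exist, and they describe the solutions of \eqref{main} for small mutations.

\begin{prop}\label{prop:limit}
Assume \eqref{as:reg} and let $0<m\le m_0$. For small $\e$, \eqref{main} has a positive solution in $C(I;L^1(\R))$. From any sequence of such solutions with $\e\to0$ one can extract a subsequence such that, for a.e. $x$, $n_\e(x,\cdot)$ converges narrowly to $n^*(x,\cdot)$, where $n^*$ is an evolutionary equilibrium.
\end{prop}

Our main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{as:reg}--\eqref{as:edge}. Let $0<m\le m_0$ and let $n^*$ be any evolutionary equilibrium.

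\noindent(i) If both edges are sharp, then $\bar n^*$ is a finite sum of Dirac masses, and
\begin{equation}\label{law}
\Big(\frac1{16}-o(1)\Big)L^2\ \le\ \#\Omega^*\ \le\ CL^2 ,
\end{equation}
where $o(1)\to0$ as $m\to0$, uniformly with respect to $n^*$.

\noindent(ii) If one edge is sharp and the other is soft, then $\bar n^*$ is an infinite sum of Dirac masses, which accumulate only at the soft edge.

\noindent(iii) If both edges are soft, then there is no morph: $\bar n^*$ is carried by $(0,1)$, where it has a positive analytic density.
\end{theorem}

The count follows from a local description of the set of morphs.

\begin{theorem}\label{th:local}
Under the assumptions of Theorem \ref{th:main}, suppose that at least one edge is sharp.

\noindent(i) For every $\eta>0$ there is $D_\eta$, independent of $n^*$, with the following property. If $m\le1/D_\eta$ and $D_\eta\le d(x)<\infty$, then there is a morph $z$ with
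\[
0\le s(z)-s(x)\le\frac{4+\eta}{d(x)} .
\]
(ii) For every $x\in(0,1)$, at most $C(1+d(x))$ morphs $z$ satisfy $|s(z)-s(x)|\le1$.
\end{theorem}

Thus there is no limiting similarity in this model. In the middle of an environment with sharp edges, niches have a width of order $m$, while the mean distance between neighbouring morphs is of order $m^2$.

To compare with \cite{M17}, take constant $r,g,\kappa$, take $K=1$, and let the optimal traits be uniformly distributed on $[-\theta,\theta]$. Then $L=4g\theta^2/(\pi m)$, and the lower bound in \eqref{law} is asymptotic to $(g\theta^2/(\pi m))^2$. The ratio $g\theta^2/m$, which decides between one and two morphs in two symmetric habitats, thus also governs the number of morphs in a continuum of habitats.

Let us indicate what is not proved. We expect that $\#\Omega^*/L^2\to1/16$, but our upper constant is not explicit. We do not address the uniqueness of the equilibrium, or edges where $p$ has a simple zero. The limit $\e\to0$ is taken before $m\to0$, and the analyticity of the coefficients is essential to our argument.

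\section{The limit of small mutations and a priori estimates}\label{sec:limit}

\subsection{The proof of Proposition \ref{prop:limit}}

Let $H_{x,q}=-\e^2\partial_{zz}+g(x)((z-x)^2+q)$. For $q>-\e/\sqrt{g(x)}$ this harmonic oscillator has a positive inverse, bounded on $L^1$. The inverse decreases with $q$ and blows up at the lower end of this range. System \eqref{main} reads
\[
H_{x,q_\e(x)}\,n_\e(x,\cdot)=F_\e(x,\cdot),\qquad F_\e(x,z)=m\int_IK(x,x')n_\e(x',z)p(x')\,dx' .
\]

\emph{Existence.} Let $F\in C(I;L^1)$ be nonnegative, with $c_1m\le\int F(x,z)dz\le1$. By monotonicity, for each $x$ there is a unique $q>-\e/\sqrt g$ such that $n=H_{x,q}^{-1}F(x,\cdot)$ has mass $N=(a+bq)/g$. It depends continuously on $(x,F)$. For small $m$ and $\e$ we have $N\ge c$. Integration in $z$ gives
\begin{equation}\label{mom}
\int g(z-x)^2n\,dz+(\kappa N+mk_0-r)N=\int F\,dz .
\end{equation}
Hence $N$, $\int z^2n\,dz$ and $\e^2\|\partial_{zz}n\|_{L^1}$ are bounded. For suitable $c_1$ and $m_0$, the map $F\mapsto m\int K(\cdot,x')n(x',\cdot)p(x')dx'$ is therefore a continuous compact map of this convex set into itself. Schauder's theorem gives a solution.

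\emph{Compactness.} For any positive solution, testing with the ground state of the oscillator gives $q_\e>-\e/\sqrt g$. Identity \eqref{mom} at a maximum point of $N_\e$ gives $N_\e\le C$, and then the second moments are bounded. So $F_\e(x,\cdot)$ is tight and uniformly Lipschitz in $x$. Along a subsequence it converges narrowly to a measure $F(x,\cdot)$, for all $x$.

For $\varphi\in C_b^2(\R)$, the maximum principle shows that $H_{x,q}^{-1}\varphi\to\varphi/(g((z-x)^2+q))$, uniformly in $z$ and locally uniformly in $q>0$. By monotonicity, $q_\e(x)$ converges to the positive root $q(x)$ of
\[
\int\frac{F(x,dz)}{(z-x)^2+q}=a(x)+b(x)q,
\]
or to $q(x)=0$ if there is no such root. Where $q(x)>0$, the measures $n_\e(x,\cdot)$ converge narrowly to $n^*=F/(g((z-x)^2+q))$.

\emph{No trait can invade.} Fix $z_0\in\R$ and $0<\eta<1$. Let $\varphi=\cos(\pi(z-z_0)/(2\eta))$ for $|z-z_0|\le\eta$, and $\varphi=0$ elsewhere. Then $-\varphi''\le(\pi/2\eta)^2\varphi$ as distributions. For small $\e$, the positive function $f_\e=\int\varphi F_\e\,dz$ satisfies
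\[
f_\e(x)\le g(x)\big((z_0-x)^2+q_\e(x)+C_{z_0}\eta\big)\int\varphi\, n_\e(x,z)\,dz .
\]
Thus $f_\e\ge T_{z_0}f_\e$, where $q$ is replaced by $q_\e+C_{z_0}\eta$ in $T_{z_0}$. The functions $f_\e/\max f_\e$ are uniformly Lipschitz and bounded below by $c$. We let $\e\to0$ and then $\eta\to0$. Fatou's lemma gives a positive continuous $f$ with $f\ge T_{z_0}f$. Hence $\rho(z_0)\le1$.

Since $c\le k\le C$, the function
\[
V(z)=\int_Iw_z(x)\,dx
\]
satisfies $cV\le\rho\le CV$. So $V$ is bounded, and integrating it over $z\in[-1,2]$ shows that $q>0$ a.e. Dominated convergence now gives \eqref{dem}. \qed

\subsection{A reduced system}

From now on $n^*$ is any evolutionary equilibrium. As above, $V\le C$ and $q>0$ a.e. We set
\[
y=\sqrt q,\qquad \zeta(x)=x+iy(x),\qquad \Gamma=\zeta(I),\qquad U=1-\rho .
\]
Fix a small convex complex neighbourhood $\mathcal O$ of $I$, such that $a,b,h$ and $k$ are holomorphic near its closure. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\mathcal O$. The operator $T_z$ is compact and strongly positive, and maps $C(I)$ into $\mathcal B$. By the Krein--Rutman theorem, $\rho(z)$ is a simple eigenvalue, and the only one with a positive eigenfunction. For $z\in I$ we normalize this eigenfunction $\psi(\cdot,z)$ by $\psi(z,z)=1$. The eigenvalue equation and $c\le k\le C$ give
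\begin{equation}\label{psi}
\psi\ge c\ \text{ on }I^2,\qquad\|\psi(\cdot,z)\|_{\mathcal B}\le C,\qquad|\psi(x,z)-1|\le C|x-z|\ \text{ for }x\in\mathcal O .
\end{equation}

Disintegrate $p(x)n^*(x,dz)dx=\pi_z(dx)\bar n^*(dz)$ and let $f_z=m\int K(\cdot,x')\pi_z(dx')$. Equation \eqref{dem} gives $\pi_z=pf_z\,dx/(g|z-\zeta|^2)$, and hence $T_zf_z=f_z$, for $\bar n^*$-a.e. $z$. Thus $\rho=1$ $\bar n^*$-a.e. Since $\rho$ is strictly monotone on each side of $I$, the measure $\bar n^*$ is carried by $I$. The measure $\mu(dz)=f_z(z)\bar n^*(dz)$ has the same atoms, and
\begin{gather}
n^*(x,dz)=\frac{\psi(x,z)\,\mu(dz)}{g(x)|z-\zeta(x)|^2},\qquad
\int\frac{\psi(x,t)\,\mu(dt)}{|t-\zeta(x)|^2}=a(x)+b(x)y(x)^2\quad\text{for a.e. }x,\label{E1}\\
U\ge0\ \text{ on }\R,\qquad U=0\quad\mu\text{-a.e.}\label{E2}
\end{gather}
For every $x\in I$ we redefine $y(x)$ as the positive root of the second equation in \eqref{E1}, or as $0$ if there is none. By strict monotonicity in $y$, this function is continuous, and it is smooth where it is positive.

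\begin{lemma}\label{lem:est}
For $m\le m_0$ we have $\mu(I)\le Cm$, $ch\le y\le Ch$ and $|y'|\le C$. Moreover, for $x_0\in I$ and $\ell>0$ with $\ell\ge h(x_0)$,
\begin{gather}
\mu([x_0-\ell,x_0+\ell])\le C\ell\,\big(h(x_0)+m\ell^2\big),\label{mass}\\
\int_{I\cap\{|t-x_0|>\ell\}}\frac{\mu(dt)+h(t)\,dt}{(t-x_0)^2}\le C\Big(\frac{h(x_0)}\ell+m\Big).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
We have $V\ge c$ $\mu$-a.e. Hence \eqref{E1} gives $\mu(I)\le C\int Vd\mu\le C\int h(a+by^2)$, and also $y^4\le C\mu(I)$. So $\mu(I)\le Cm$ and $y\le C$.

By \eqref{as:edge}, $\sqrt{h/m}$ is Lipschitz, so that $h(t)\le2h(x_0)+Cm(t-x_0)^2$. This proves the part of \eqref{tail} which concerns $h$. Let $J=[x_0-\ell,x_0+\ell]$. In the inequality $\mu(J)\le C\int_JVd\mu$, we use \eqref{E1} for $|x-x_0|\le2\ell$ and the tail bound for the other $x$:
\[
\mu(J)\le C\ell\big(h(x_0)+m\ell^2\big)+C\Big(\frac{h(x_0)}\ell+m\Big)\mu(J).
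\]
This proves \eqref{mass} for $\ell\ge Ch(x_0)$, hence for $\ell\ge h(x_0)$. A dyadic summation completes the proof of \eqref{tail}. If $y>h$ at a point, these bounds with $\ell=y$ give $a\le C(h/y+m)$ there. Therefore $y\le Ch$.

Let $y(x)>0$. By \eqref{tail}, half of the integral in \eqref{E1} comes from $|t-x|\le Ch(x)$, a set of mass at most $Ch^2$. By the Cauchy--Schwarz inequality, $Z:=\int\psi\,|t-\zeta|^{-4}d\mu\ge c/h^2$. Differentiating \eqref{E1} and using the same inequality, we get $Z|q'|\le C\sqrt Z+C$. Thus $|q'|\le Ch$.

Finally, let $h_0=h(x_0)>0$. On a subinterval of $I$ of length $h_0$ with endpoint $x_0$, $h$ is comparable to $h_0$. Hence
\[
C\ge V(x_0)\ge c\int_0^{h_0}\frac{h_0\,dt}{q(x_0)+Ch_0t},
\]
which forces $q(x_0)\ge ch_0^2$. The bound on $y'$ follows.
\end{proof}

By \eqref{mass}, there is no atom at a soft edge. Away from the soft edges, $T_z$ depends analytically on $z\in\R$, and so do its simple eigenvalue $\rho$ and the eigenfunction $\psi$. Since $\rho\to0$ at infinity, we obtain:
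\begin{equation}\label{discrete}
\text{if one edge is sharp, the zeros of $U$ can accumulate only at a soft edge.}
\end{equation}
In that case $\mu$ is purely atomic.

\subsection{The rescaled problem}

Let $h_0=h(x_0)>0$ and $a_0=a(x_0)$. The \emph{chart at $x_0$} is the change of variables $z\mapsto(z-x_0)/h_0$, applied to both traits and habitats, together with
\[
(y,\ h,\ \mu,\ a,\ b)\ \longmapsto\ \Big(\frac y{h_0},\ \frac h{h_0},\ \frac\mu{a_0h_0^2},\ \frac a{a_0},\ \frac{bh_0^2}{a_0}\Big).
\]
It preserves \eqref{E1}, \eqref{E2} and the measure $w_z(x)dx$. Since $|h|+|h'|\le Cm$ on $\mathcal O$, in the chart we have $a,h\to1$ and $b\to0$ as $m\to0$. The convergence is locally uniform on $\CC$ and uniform in $x_0$.

Let $\Pi f=f(x_0)k(\cdot,x_0)$, which is a projection of rank one on $\mathcal B$. Suppose that, in the chart, $z\in\CC$ stays bounded and away from $\Gamma\cup\bar\Gamma$. In the original variables, splitting the integral at $|x-x_0|=\sqrt m$ and using \eqref{tail}, we find
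\begin{equation}\label{rank1}
\|T_z-V(z)\Pi\|_{\mathcal B\to\mathcal B}\le C\int|x-x_0|\,|w_z(x)|\,|dx|=O(\sqrt m).
\end{equation}
Where $V$ stays away from $0$, perturbation theory \cite{Kato} gives a simple eigenvalue $V(z)+O(\sqrt m)$, holomorphic in $z$, while the rest of the spectrum is $O(\sqrt m)$. For real $z$ this eigenvalue is $\rho(z)$.

\begin{lemma}\label{lem:edge}
For every $D>0$ there is $c_D>0$ such that the following holds for $m\le c_D$. The set $\{d\le D\}$ contains at most $1/c_D$ morphs, and $\max_JU\ge c_D$ for every interval $J\subset\{d\le D\}$ whose $s$-length is at least $1/4$.
\end{lemma}

\begin{proof}
Take any sequence of equilibria with $m\to0$, and use the chart at a sharp edge, say $0$. Along a subsequence, $y$ converges locally uniformly on $[0,\infty)$ to some $y_\infty$ with $c\le y_\infty\le C$. By \eqref{tail} and \eqref{rank1}, $U$ converges to
\[
U_\infty(z)=1-\frac1\pi\int_0^\infty\frac{dx}{(z-x)^2+y_\infty(x)^2},
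\]
uniformly in a complex neighbourhood of any compact real interval. The limit is analytic on $\R$ and tends to $1$ at $-\infty$, so its zeros are isolated. Both claims follow by contradiction, the first one by Hurwitz's theorem.
\end{proof}

\section{The equilibrium far from the edges (a Liouville theorem)}\label{sec:flat}

\begin{prop}\label{prop:liouville}
Let $\mu\ge0$ be a measure on $\R$ with $\sup_x\mu([x,x+1])<\infty$. Let $y$ be a Lipschitz function with $0<\inf y\le\sup y<\infty$, and let $\zeta=x+iy(x)$. Assume that
\[
\int\frac{\mu(dt)}{|t-\zeta(x)|^2}=1\ \text{ for all }x,\qquad
V(t):=\frac1\pi\int_\R\frac{dx}{|t-\zeta(x)|^2}\le1\ \text{ for all }t,
\]
and that $V=1$ $\mu$-a.e. Then $y\equiv1$ and $\mu=dt/\pi$.
\end{prop}

\begin{proof}
We show that the averages of $y$ and of $1/y$ are both at most $1$, with small enough errors. Let $\ell$ be large, and set
\[
P_\ell(x)=\frac{\ell}{\pi(x^2+\ell^2)},\qquad \eta^2=\int P_\ell\,(y-1)^2dx\le C.
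\]
In this proof the constants may depend on $\mu$ and $y$, but not on $\ell$.

(i) \emph{A conformal map.} Let $\Gamma=\zeta(\R)$ and let $\mathcal D$ be the domain above $\Gamma$. Set
\[
G(z)=\int\Big(\frac1{z-t}+\frac t{1+t^2}\Big)\mu(dt)+c_\ell,\qquad\Psi(z)=z+G(z),
\]
where the real constant $c_\ell$ is chosen so that $G(i\ell)=-i\gamma$ is purely imaginary. On $\overline{\mathcal D}$ we have $|\im G|\le C$ and $|G'|\le C/\im z$, so $G$ grows at most logarithmically.

As in \cite{Biane}, $\Psi$ maps $\mathcal D$ conformally onto the upper half-plane. Indeed, $\im\Psi=(1-\int|z-t|^{-2}d\mu)\im z$ is positive in $\mathcal D$ and vanishes on $\Gamma$, so the map is proper. It is injective because $|G(z)-G(z')|<|z-z'|$ for distinct points of $\mathcal D$, by the Cauchy--Schwarz inequality.

On $\Gamma$ we have $|\Psi'|\le2$ and $\re\Psi'=2y^2\int|t-\zeta|^{-4}d\mu\ge c$. Also $\Psi(\zeta(0))=O(\log\ell)$ and $\Psi(i\ell)=i(\ell-\gamma)$. The harmonic measure $\omega$ of $\mathcal D$ at $i\ell$ is therefore comparable to $P_\ell(x)dx$.

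Let $f=G+i\gamma$. On $\Gamma$ write $f=\alpha+i\beta$, so that $\beta=\gamma-y$ and $\Psi(\zeta)=x+\alpha$. Since $f(i\ell)=0$, the Poisson formulas for $f$ and $f^2$ give $\int\beta\,d\omega=0$ and $\int\alpha^2d\omega=\int\beta^2d\omega\le\int(y-1)^2d\omega$. Hence
\begin{equation}\label{L0}
\int P_\ell\,|f(\zeta)|^2dx\le C\eta^2 .
\end{equation}

(ii) \emph{The equality $V\mu=\mu$.} Since $\Psi(\zeta)=\Psi(\bar\zeta)$, the second divided difference of $\Psi$ gives
\[
\int\frac{\mu(dt)}{|t-\zeta|^2(z-t)}=\frac{\Psi(z)-\Psi(\zeta)}{(z-\zeta)(z-\bar\zeta)} .
\]
We take imaginary parts at $z=i\ell$ and integrate with respect to $dx/\pi$:
\[
-\gamma=\frac1\pi\int\im\frac{(i\ell-x)-i\gamma-\alpha}{(i\ell-x)^2+y^2}\,dx .
\]
Dropping $y^2$ from the denominator costs $O(\ell^{-2})$. The three terms of the numerator then contribute $-1$, $0$ and $O(\eta/\ell)$, by \eqref{L0}. Thus
\begin{equation}\label{L1}
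|\gamma-1|\le C\eta/\ell+C/\ell^2 .
\end{equation}

(iii) \emph{The inequality $V\le1$.} By the semigroup property of the Poisson kernel, $\int P_\ell V=\int y^{-1}P_{\ell+y}(x)dx$. Now $P_{\ell+y}=P_\ell+y\,\partial_\ell P_\ell+O(\ell^{-2}P_\ell)$ and $\int\partial_\ell P_\ell=0$. Hence
\begin{equation}\label{L2}
\int P_\ell\,y^{-1}dx\le1+C/\ell^2 .
\end{equation}

(iv) \emph{The area formula.} Orient $\Gamma$ from left to right. By the residue theorem, $\int_\Gamma fP_\ell(\zeta)d\zeta=f(i\ell)=0$. We take the imaginary part, and use \eqref{L0} and $P_\ell(\zeta)=P_\ell(x)(1+O(1/\ell))$. This gives
\[
\int P_\ell\,\beta\,dx=\int P_\ell\,\alpha\beta'\,dx+O(\eta/\ell).
\]
For $F=f/(z+i\ell)$, Stokes' formula gives $\im\int_\Gamma\bar F\,dF=2\iint_{\mathcal D}|F'|^2\ge0$. We multiply by $\ell/\pi$ and use \eqref{L0} and the boundedness of $f'$ on $\Gamma$. We obtain
\[
\int P_\ell\,(\alpha\beta'-\beta\alpha')\,dx\ge-C\eta/\ell .
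\]
Moreover $\int P_\ell\,(\alpha\beta)'dx=O(\eta/\ell)$, by integration by parts. Hence $\int P_\ell\,\beta\,dx\ge-C\eta/\ell$, that is,
\begin{equation}\label{L3}
\int P_\ell\,y\,dx\le\gamma+C\eta/\ell .
\end{equation}

Combining \eqref{L1}--\eqref{L3}, we find
\[
c\eta^2\le\int P_\ell\,\big(y+y^{-1}-2\big)dx\le C\eta/\ell+C/\ell^2 .
\]
So $\eta\le C/\ell$, and $\int_{-\ell}^\ell(y-1)^2\le C\ell\eta^2\to0$. Therefore $y\equiv1$. Then $\im G\equiv-1$ in $\mathcal D$, hence in the upper half-plane, and $\mu=dt/\pi$.
\end{proof}

We return to the evolutionary equilibrium and set
\[
G(z)=\int\frac{\mu(dt)}{z-t}.
\]
In the chart at $x_0$, $G$ is divided by $a_0h_0$, and we also subtract a real constant so that $\re G(i)=0$.

In the rest of the paper $\tau$ is a small parameter. We assume that $m\le\tau$, and we use charts at points $x_0\in(0,1)$ with $d(x_0)\ge1/\tau$. The symbol $o(1)$ denotes a quantity which tends to $0$ with $\tau$, uniformly in $m$, $x_0$ and $n^*$. In such a chart,
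\begin{equation}\label{flat}
G=\mp i+o(1)\ \text{ in }\{\pm\im z>0\},\qquad y=1+o(1)\ \text{ in }\{|\im x|<1\},
\end{equation}
on every fixed compact subset, and $y$ is holomorphic there.

To see this, take any sequence with $\tau\to0$. The rescaled intervals $I$ exhaust $\R$. By Lemma \ref{lem:est}, \eqref{psi} and \eqref{rank1}, a subsequence of $(\mu,y)$ converges to a pair which satisfies the assumptions of Proposition \ref{prop:liouville}. Hence $\mu\to dt/\pi$ vaguely and $y\to1$ locally uniformly on $\R$. The claim on $G$ follows from \eqref{tail}. Next, the function
\[
(x,Y)\mapsto\int\frac{\psi(x,t)\mu(dt)}{(t-x)^2+Y^2}-a(x)-b(x)Y^2
\]
is holomorphic on compact subsets of $\{|\im x|<\re Y\}$, where it converges to $1/Y-1$. The claim on $y$ follows from Rouch\'e's theorem.

\section{Counting the morphs (the proofs of Theorems \ref{th:main} and \ref{th:local})}\label{sec:count}

\subsection{Two equations on the free boundary}

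In a chart, let $Q=\{|\re z|\le10,\ |\im z|\le5/4\}$.

\begin{lemma}\label{lem:cont}
For small $\tau$, the function $U$ extends holomorphically from the real axis to $Q$, and $U=o(1)$ there. There are holomorphic functions
\[
\mathcal M(z,S)=S-z+i+o(1),\qquad\mathcal F(z,S)=\frac i{z-S-i}+o(1)
\]
on $\{z\in Q,\ |S-z+2i|\le1/8\}$ such that, along $\Gamma$,
\begin{equation}\label{free}
G(\zeta)=\mathcal M(\zeta,\bar\zeta),\qquad\frac{d\bar\zeta}{d\zeta}=\mathcal F(\zeta,\bar\zeta)+(2+o(1))\,\overline{U(\zeta)} .
\end{equation}
In the original variables, $\mathcal M$ and $\mathcal F$ do not depend on the chart.
\end{lemma}

\begin{proof}
(i) \emph{Continuation of $T_z$.} By \eqref{flat}, the only possible poles of $x\mapsto w_z(x)$ in a bounded part of $\{|\im x|\le3/4\}$ are at $x=z\pm i+o(1)$. We move a bounded part of the path of integration to $\im x=\pm3/4$. This continues $T_z$ from the real axis to a family $T^{\rm in}_z$ on $\{|\im z|\le3/2\}$. It also continues $T_z$ from the region below $\bar\Gamma$ to a family $T^{\rm out}_z$ on $\{-4\le\im z\le-1/2\}$. In both cases we take $|\re z|\le11$.

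For $y=h=1$, the corresponding integrals of $w_z$ are $1$ and $0$. Estimate \eqref{rank1} holds on the deformed paths, so
\[
T^{\rm in}_z=\Pi+o(1),\qquad T^{\rm out}_z=o(1).
\]
The simple eigenvalue of $T^{\rm in}_z$ near $1$ extends $\rho$. Hence $U=o(1)$ and $U(\bar z)=\overline{U(z)}$. The eigenfunction, normalized by $\psi(z,z)=1$, extends $\psi$ and is bounded in $\mathcal B$.

(ii) \emph{The second equation.} At $S=\bar\zeta(x)$, the two continuations differ by a residue:
\[
T^{\rm in}_Sf=T^{\rm out}_Sf+j\,f(x)\,k(\cdot,x),\qquad j=\frac{h\,dx}{y\,d\bar\zeta}.
\]
For $|\lambda-1|\le1/2$ and complex $x$, define
\[
B(x,S,\lambda)=\frac1{\big[(\lambda-T^{\rm out}_S)^{-1}k(\cdot,x)\big](x)}=\lambda+o(1).
\]
The equation $T^{\rm in}_S\psi=\rho\psi$ gives $j=B(x,S,\rho(S))$. Since $\partial_\lambda B=1+o(1)$ near $\lambda=1$,
\begin{equation}\label{jump}
B(x,\bar\zeta,1)-j=(1+o(1))\,\overline{U(\zeta)} .
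\end{equation}
For general $(z,S)$ put $x=(z+S)/2$, and set
\[
\mathcal Q=\frac{ih(x)}{z-S},\qquad\mathcal F=\frac{\mathcal Q}{B(x,S,1)-\mathcal Q}.
\]
Along $\Gamma$ we have $h\,dx/y=\mathcal Q\,(d\zeta+d\bar\zeta)$, $\mathcal Q=\frac12+o(1)$ and $d\bar\zeta/d\zeta=1+o(1)$. So \eqref{jump} is the second equation in \eqref{free}.

(iii) \emph{The first equation.} In the original variables, and again with $x=(z+S)/2$, set
\[
\mathcal M=G(S)-\frac{z-S}{\psi(x,z)}\Big[a(x)-\frac{b(x)}4(z-S)^2-\int\frac{\psi(x,t)-\psi(x,z)}{(z-t)(S-t)}\,\mu(dt)\Big].
\]
At $(\zeta,\bar\zeta)$, the bracket equals $\psi(x,\zeta)\int|t-\zeta|^{-2}d\mu$ by \eqref{E1}. Hence $\mathcal M(\zeta,\bar\zeta)=G(\zeta)$.

The quotient $(\psi(x,t)-\psi(x,z))/(z-t)$ is holomorphic in $z$, also across the real axis, and it is bounded. For $|t-z|\le h_0/8$ the bound follows from $\psi(x,\cdot)=1+O(h_0)$ and Cauchy's estimate. For the other $t$ it follows from \eqref{psi}. By Lemma \ref{lem:est}, the integral is therefore at most
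\[
C\Big(\mu(I)\int|S-t|^{-2}d\mu\Big)^{1/2}\le C\sqrt m .
\]
Together with \eqref{flat}, this gives $\mathcal M=i-(z-S)+o(1)$ in the chart.
\end{proof}

\subsection{A holomorphic function with opposite signs on the two sides of a strip}

We first straighten the region between $\bar\Gamma$ and $\Gamma$. The coordinate $s$ extends holomorphically, with $s(z)-s(x_0)=z+o(1)$ in each chart. Consider the part of the region which lies within ten niches of $\{d\ge1/\tau\}$. By \eqref{flat}, $s$ maps it onto a piece of a strip $|\im s|\le Y(\re s)$, where $Y=1+o(1)$ in $C^3$. Extend $Y$ to $\R$ with the same property. By the maximum principle and the Schauder estimates, the bounded harmonic function equal to $\pm1$ on the two sides of this strip is $\im s+o(1)$ in $C^1$. It is the imaginary part of a conformal coordinate $\xi$ such that
\[
\im\xi=0\ \text{ on the real axis},\qquad\im\xi=1\ \text{ on }\Gamma,\qquad d\xi/ds=1+o(1).
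\]
We now also regard all functions as functions of $\xi$. For real $\xi$ we set
\[
u(\xi)=|U(\xi+i)|,\qquad M(\xi)=\max\big\{|U(\xi')|:\ |\re\xi'-\xi|\le1,\ |\im\xi'|\le1\big\}.
\]

Fix a base point $\xi_*\in\xi(\{d\ge1/\tau\})$. Let $S(z)$ solve the holomorphic differential equation
\[
S'=\mathcal F(z,S),\qquad S(\zeta)=\bar\zeta\ \text{ at the point of $\Gamma$ with coordinate }\xi_*+i .
\]
If $U$ vanished, $S$ would be the Schwarz function \cite{Davis} of $\Gamma$. We measure the difference by
\[
v(\xi)=\frac{|\bar\zeta-S(\zeta)|}{h(\re\zeta)},\qquad\text{where $\zeta\in\Gamma$ has coordinate }\xi+i .
\]
A compact interval $J\subset\xi(\{d\ge1/\tau\})$ containing $\xi_*$ is called \emph{admissible} if $S$ can be continued along $J+i$ with $v\le\tau$.

Let $J$ be admissible. The function $z-2i$ solves the limit equation $S'=i/(z-S-i)$. By continuous dependence, in the chart at any point of $J$, the solution $S$ extends to $Q$ and $S=z-2i+o(1)$. These extensions agree where they overlap. We define on their union
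\[
G_0(z)=\mathcal M(z,S(z)),\qquad\widetilde G_0(z)=\overline{G_0(\bar z)} .
\]
In each chart, $G_0=-i+o(1)$ and $\widetilde G_0=i+o(1)$. The function $G_0$ is close to $G$ on $\Gamma$ but, unlike $G$, it is holomorphic across the real axis.

\begin{prop}\label{prop:A}
Let $0<\delta\le1/10$. If $\tau$ is small enough, then for every admissible interval $J$ there is a holomorphic function $\A$ on $J+i[-1,1]$ such that, for $\xi\in J$ and $|t|\le1$,
\begin{equation}\label{signs}
\A(\xi)\le0,\qquad|\A(\xi+i)-u(\xi)^2|\le\delta\big(u(\xi)^2+v(\xi)^2\big),\qquad|\A(\xi+it)|\le CM(\xi).
\end{equation}
Moreover,
\begin{equation}\label{ode}
v(\xi_*)=0,\qquad|v'|\le3u+\delta v\quad\text{a.e. in }J .
\end{equation}
\end{prop}

\begin{proof}
We work in the chart at a point of $J$. Let $E=\bar\zeta-S(\zeta)$ on $\Gamma$. Since $\partial_S\mathcal F=-i+o(1)$ between $S(\zeta)$ and $\bar\zeta$, \eqref{free} gives
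\[
\frac{dE}{d\zeta}=(2+o(1))\overline U+(-i+o(1))E .
\]
The leading coefficient of $E$ is purely imaginary, and \eqref{ode} follows. By \eqref{free} again, $G-G_0=\chi E$ on $\Gamma$, where $\chi=\int_0^1\partial_S\mathcal M(\zeta,S+\theta E)d\theta$. Cauchy's estimates give $\chi=1+o(1)$ and $d\chi/d\zeta=o(1)$. Hence, on $\Gamma$,
\begin{equation}\label{top}
G-G_0=(1+o(1))E,\qquad(G-G_0)'+i(G-G_0)=(2+o(1))\overline U+o(1)E .
\end{equation}

We define $\A=\frac12U\mathcal E$, where
\[
\mathcal E=\frac{(G-G_0)'(G-\widetilde G_0)-(G-\widetilde G_0)'(G-G_0)}{a\,(G_0-\widetilde G_0)}-\frac{(G-G_0)(G-\widetilde G_0)}{2a^2h^2}
\]
and primes denote derivatives in $z$. This expression is the same in all charts, and $\mathcal E(\bar z)=\overline{\mathcal E(z)}$. If $U\equiv0$ on $(0,1)$, then $\A=0$ satisfies \eqref{signs}. Otherwise $G$ is meromorphic on $Q$, and $\mathcal E$ has poles of order at most two, at the morphs. By \eqref{E2}, $U$ vanishes there to order at least two. So $\A$ is holomorphic.

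On the real axis and away from the morphs, $G$ is real and $G'<0$. Therefore
\[
\mathcal E=\frac{G'}a+o(1)(1+|G|)-\frac{1+o(1)}2\,(1+G^2)<0 .
\]
Since $U\ge0$, this proves the first claim.

On $\Gamma$ we have $G-\widetilde G_0=-2i+o(1)$ and $(G-\widetilde G_0)'=o(1)$. By \eqref{top},
\[
\mathcal E=(1+o(1))(G-G_0)'+(i+o(1))(G-G_0)=(2+o(1))\overline U+o(1)E .
\]
This proves the second claim.

Finally, Lemma \ref{lem:est} gives $|G|\le C/|\im z|$ and $|G'|\le C/|\im z|^2$ on $Q$. Thus $|\A|\le C|U|/|\im z|^2$, which is the third claim for $|\im z|\ge1/4$. For $|\im z|<1/4$, we apply the mean value inequality to the subharmonic function $|\A|^{1/4}$ on the disc of centre $z$ and radius $1/2$. The claim follows because $|\im z|^{-1/2}$ is integrable.
\end{proof}

\subsection{The lower bound and the continuous case}

For $D\ge1/\tau$, let $X_D=\xi(\{d\ge D\})$.

\begin{lemma}\label{lem:decay}
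Let $1\le\lambda<\pi$. Choose $\delta$ small, then $\tau$ small, then $D$ large, and let $m\le1/D$. Then every interval $J=[\xi_*-\ell,\xi_*+\ell]\subset X_D$ is admissible, and
\begin{equation}\label{decay}
\int_Je^{-\lambda|\xi-\xi_*|}u^2\,d\xi\le e^{-\lambda\ell},\qquad v(\xi)\le e^{-\lambda(\ell-|\xi-\xi_*|)/2}\quad\text{on }J .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\xi_*=0$. Suppose first that $J$ is admissible, and let $\overline M=\sup_{X_D}M$. Set $\phi(\xi)=1/\cosh(\lambda(\xi-i/2))$. Since $\lambda<\pi$, this function is holomorphic for $0\le\im\xi\le1$, and
\[
c_\lambda e^{-\lambda|\re\xi|}\le\re\phi\le|\phi|\le C_\lambda e^{-\lambda|\re\xi|}.
\]
Apply Cauchy's theorem to $\phi\A$ on $J+i[0,1]$. The integral along the real side has a nonpositive real part. By \eqref{signs},
\[
\int_Je^{-\lambda|\xi|}u^2\le C_\lambda\delta\int_Je^{-\lambda|\xi|}(u^2+v^2)+C_\lambda\overline Me^{-\lambda\ell}.
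\]
By \eqref{ode}, $v(\xi)\le3\,|\int_0^\xi e^{\delta|\xi-t|}u(t)dt|$. Young's inequality then bounds both the $L^2$ and the $L^\infty$ norm of $e^{-\lambda|\xi|/2}v$ by $C\|e^{-\lambda|\xi|/2}u\|_{L^2(J)}$. For small $\delta$ we deduce
\[
\int_Je^{-\lambda|\xi|}u^2+\max_J\,e^{-\lambda|\xi|}v^2\le C_\lambda\overline Me^{-\lambda\ell}.
\]
By Lemma \ref{lem:cont}, with $1/D$ in place of $\tau$, we can choose $D$ so that $C_\lambda\overline M\le\tau^2/4$. This gives \eqref{decay}, and also $v\le\tau/2$ on $J$.

Small intervals around $0$ are admissible, admissibility is a closed condition on $\ell$, and the bound $v\le\tau/2$ makes it open. So every such $J\subset X_D$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}-(iii)]
If both edges are soft, then $X_D=\R$. We take $\lambda=2$ and let $\ell\to\infty$ in \eqref{decay}. This gives $u\equiv0$ and $v\equiv0$. Hence $G=G_0$ on $\Gamma$, and therefore between $\Gamma$ and the real axis. By the Stieltjes inversion formula, $\mu$ has the positive analytic density $-\im G_0/\pi$ on $(0,1)$. There is no atom at the edges. By \eqref{E1}, $\bar n^*$ is the product of $\mu$ and a positive analytic function on $(0,1)$.
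\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}-(i)]
Let $J$ be as in Lemma \ref{lem:decay}, with $\ell\ge2$, and write $\xi=\xi_*+\sigma+it$. On the rectangle $|\sigma|\le\ell$, $0\le t\le1$, consider
\[
\Theta=\frac{G-G_0}{G-\widetilde G_0}=1-\frac{G_0-\widetilde G_0}{G-\widetilde G_0}.
\]
By \eqref{discrete}, $G$ is meromorphic there. In each chart, $\im G\le0$ and $\im\widetilde G_0\ge1/2$. So $\Theta$ is holomorphic on the closed rectangle and $|\Theta|\le C$. On the real side, $|\Theta|=1$, and $\Theta=1$ exactly at the morphs. On the upper side, $|\Theta|\le v$ by \eqref{top}.

Let $\omega$ be the harmonic measure of the two vertical sides. By \eqref{decay} and the maximum principle,
\[
\log|\Theta|\le-\frac{\lambda\ell}2\,t+2\cosh\sigma\,\sin t+C\omega .
\]
Indeed, the right-hand side is harmonic, and the inequality holds on the boundary because $2\cosh\sigma\sin t\ge\frac\pi2|\sigma|t$. Both sides vanish at $t=0$. We compare normal derivatives there and use the Cauchy--Riemann equations:
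\[
\partial_\sigma\arg\Theta=-\partial_t\log|\Theta|\ge\frac{\lambda\ell}2-C\qquad\text{for }t=0,\ |\sigma|\le1 .
\]
For large $\ell$, the interval $[\xi_*,\xi_*+4\pi/(\lambda\ell-2C)]$ therefore contains a morph.

Given $x$, we can take $\xi_*=\xi(x)$ and $\ell=(1-\delta)(d(x)-D)$, since $|d\xi/ds-1|\le\delta$ for small $\tau$. The claim follows by choosing $\lambda$ close to $\pi$, $\delta$ small, and $D_\eta$ large compared with $D$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{th:local}-(ii)]
Fix $\lambda=2$ and the corresponding $\delta,\tau,D$. We may assume that $|U|\le1$ on $Q$. By Lemma \ref{lem:edge}, it is enough to consider a point $x$ such that $\xi_*=\xi(x)\in X_D$ is at a distance $\ell\ge3$ from the nearest endpoint of $X_D$. Then $\ell\le2d(x)$. By symmetry and translation, we may assume that this endpoint is $0$ and that $\xi_*=\ell$. By Lemma \ref{lem:decay}, the interval $[0,2\ell]$ is admissible.

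By Lemma \ref{lem:edge}, $U\ge c$ at some point of $[5/4,7/4]$. We use the subharmonicity of $\log|U|\le0$ on $[0,3]+i[-1,1]$. The harmonic measure at that point has a density bounded below on $[1,2]+i$. Hence $\int_1^2\log u\ge-C$, and so
\begin{equation}\label{start}
\int_1^2u^2\,d\xi\ge c_0>0,
\end{equation}
with $c_0$ independent of $m\le m_0$ and of $n^*$.

Let $\Lambda$ be a positive multiple of $2\pi$. The weight $e^{\Lambda\xi}$ is then positive both on the real axis and on the line $\im\xi=1$. Cauchy's theorem for $e^{\Lambda\xi}\A$ on $[0,\ell]+i[0,1]$, together with \eqref{signs}, gives
\[
\int_0^\ell e^{\Lambda\xi}u^2\le\delta\int_0^\ell e^{\Lambda\xi}(u^2+v^2)+C\big(1+e^{\Lambda\ell}M(\ell)\big).
\]
By \eqref{ode}, $v(\xi)\le3\int_\xi^\ell e^{\delta(t-\xi)}u(t)dt$. Since $\Lambda/2-\delta\ge3$, Young's inequality gives $\int_0^\ell e^{\Lambda\xi}v^2\le\int_0^\ell e^{\Lambda\xi}u^2$. Using \eqref{start}, we obtain
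\[
c_0e^\Lambda\le C_1\big(1+e^{\Lambda\ell}M(\ell)\big),
\]
where $C_1$ does not depend on $\Lambda$. We now fix $\Lambda$ such that $c_0e^\Lambda\ge2C_1$. Then $M(\ell)\ge e^{-\Lambda\ell}$.

In the chart at $x$, we thus have $|U|\le1$ on $Q$, and $|U|\ge e^{-\Lambda\ell}$ at some point of the smaller rectangle $\{|\re z|\le2,\ |\im z|\le9/8\}$. By Jensen's formula on $Q$, the function $U$ has at most $C\Lambda\ell\le Cd(x)$ zeros in $[-2,2]$. Every morph is a zero of $U$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}-(i) and (ii)]
By \eqref{discrete}, $\bar n^*$ is a sum of Dirac masses which can accumulate only at a soft edge. If exactly one edge is soft, then $d(x)\to\infty$ as $x$ approaches it. Theorem \ref{th:local}-(i), with $\eta=1$, gives infinitely many morphs.

If both edges are sharp, divide $I$ into intervals of $s$-length one, with one shorter interval left over. By Theorem \ref{th:local}, an interval at distance $d$ from the edges contains at most $C(1+d)$ morphs. If $m\le1/D_\eta$, it contains at least $d/(4+2\eta)-C_\eta$ of them. Since $\int_Id\,ds=L^2/4$, summation gives
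\[
\frac{L^2}{4(4+2\eta)}-C_\eta L\le\#\Omega^*\le CL^2 .
\]
As $L\to\infty$ when $m\to0$, and $\eta>0$ is arbitrary, this proves \eqref{law}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~C. Abbott and B.~B. Machta. A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit. \emph{J. Stat. Phys.}, 176:214--227, 2019.

\bibitem{Biane} P.~Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.}, 46:705--718, 1997.

\bibitem{Davis} P.~J. Davis. \emph{The Schwarz Function and its Applications}. Mathematical Association of America, 1974.

\bibitem{DRG} F.~D\'ebarre, O.~Ronce, and S.~Gandon. Quantifying the effects of migration and mutation on adaptation and demography in spatially heterogeneous environments. \emph{J. Evol. Biol.}, 26:1185--1202, 2013.

\bibitem{DJMP} O.~Diekmann, P.-E. Jabin, S.~Mischler, and B.~Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \emph{Theor. Popul. Biol.}, 67:257--271, 2005.

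\bibitem{DD} M.~Doebeli and U.~Dieckmann. Speciation along environmental gradients. \emph{Nature}, 421:259--264, 2003.

\bibitem{FBD} I~Made Tristan Hope Firdaus, L.~Barletta, and A.~Dytso. An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel. arXiv:2612.01667, 2026.

\bibitem{GM} M.~Gyllenberg and G.~Mesz\'ena. On the impossibility of coexistence of infinitely many strategies. \emph{J. Math. Biol.}, 50:133--160, 2005.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{KDS} I.~Klapper, J.~Dockery, and H.~Smith. Niche partitioning along an environmental gradient. \emph{SIAM J. Appl. Math.}, 74, 2014.

\bibitem{LM} A.~L\'eculier and S.~Mirrahimi. Adaptation to a heterogeneous patchy environment with nonlocal dispersion. arXiv:2103.09634, 2021.

\bibitem{LDD} O.~Leimar, M.~Doebeli, and U.~Dieckmann. Evolution of phenotypic clusters through competition and local adaptation along an environmental gradient. \emph{Evolution}, 62:807--822, 2008.

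\bibitem{ML} R.~MacArthur and R.~Levins. The limiting similarity, convergence, and divergence of coexisting species. \emph{Am. Nat.}, 101:377--385, 1967.

\bibitem{MDD} R.~Mazzucco, M.~Doebeli, and U.~Dieckmann. The influence of habitat boundaries on evolutionary branching along environmental gradients. \emph{Evol. Ecol.}, 32:563--585, 2018.

\bibitem{MCG} G.~Mesz\'ena, I.~Czibula, and S.~Geritz. Adaptive dynamics in a 2-patch environment: a toy model for allopatric and parapatric speciation. \emph{J. Biol. Syst.}, 5:265--284, 1997.

\bibitem{M13} S.~Mirrahimi. Adaptation and migration of a population between patches. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 18:753--768, 2013.

\bibitem{M17} S.~Mirrahimi. A Hamilton-Jacobi approach to characterize the evolutionary equilibria in heterogeneous environments. \emph{Math. Models Methods Appl. Sci.}, 27:2425--2460, 2017. arXiv:1612.06193.

\bibitem{MG} S.~Mirrahimi and S.~Gandon. Evolution of specialization in heterogeneous environments: equilibrium between selection, mutation and migration. \emph{Genetics}, 214:479--491, 2020.

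\bibitem{PB} B.~Perthame and G.~Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \emph{Indiana Univ. Math. J.}, 57:3275--3301, 2008.

\bibitem{PoB} J.~Polechov\'a and N.~H. Barton. Speciation through competition: a critical review. \emph{Evolution}, 59:1194--1210, 2005.

\bibitem{HF} Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow. Preprint, arXiv:2612.10235, 2026.

\bibitem{ST} Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel. Preprint, arXiv:2612.08808, 2026.

\end{thebibliography}

\end{document}
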